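\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pjs}{\mathrm{P}_{\mathrm{js}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}
\title{Constant Order Analysis for Joint Source-Channel Coding with Markovian Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of symbols of an ergodic Markovian source that can be sent over a discrete memoryless channel at a fixed error probability is known up to an unspecified bounded term. For non-lattice channels with positive transition probabilities, we locate this term in an explicit interval whose length is Euler's constant, $\gamma=0.577\ldots$ nats. The dispersion need not be unique. We then prove a converse that improves on the meta converse by almost $\gamma$ when two outputs have nearly proportional likelihoods. It gives the exact constant for a class of finite-input channels with infinitely many outputs, including the binary-input Gaussian channel. For these channels, random coding is optimal to within $o(1)$ nats, also with equiprobable messages.
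\end{abstract}

\section{Introduction}
At a fixed error probability $\varepsilon$, the optimal length of a code can be expanded in the block length $n$. In channel coding, the term of order $\sqrt n$ was studied in \cite{Str,Hay,PPV} and the logarithmic term in \cite{Pol,TT}. The next term is a constant. Moulin \cite{Mou} enclosed it in an interval, whose length is one nat for weakly symmetric channels and typically a few nats for other channels. For the power-constrained Gaussian channel, Euler's constant has recently appeared in the comparison of random codes with the cone-packing converse \cite{Zla,Gau}, but the exact constant has remained unknown there too.

In joint source-channel coding, we consider the largest number $\K(n,\varepsilon)$ of source symbols that can be sent with $n$ channel uses. Its second order term was obtained by Wang, Ingber, and Kochman \cite{WIK} and by Kostina and Verd\'u \cite{KV} for memoryless sources when the channel dispersion is unique. Yaguchi and Hayashi \cite{YH} treated Markovian sources and general discrete memoryless channels (DMCs). By choosing the input distribution according to the probability of the message, they showed that
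\[
\K(n,\varepsilon)H=nC+\sqrt n\,\Psi^{-1}(\varepsilon)+o(\sqrt n),
\]
where $H$ is the entropy rate, $C$ is the capacity, and $\Psi$ is their switched Gaussian convolution distribution. Recently, Baghali Khanian, Hayashi, Leung, Salek, and Smith \cite{BHLSS} replaced the remainder by $\frac12\log n+O(1)$ for all non-exotic finite-input channels, including classical-quantum ones. They also expanded the exotic case up to $O(1)$. Two questions remain: how large the bounded term is, and whether any code can improve on random coding at this order.

We show that
\begin{equation}
\K(n,\varepsilon)=\Big\lfloor \frac1H\Big(nC+\sqrt n\,\Psi^{-1}(\varepsilon)+\frac12\log n+B_\varepsilon-\theta_n\Big)\Big\rfloor ,
\label{main}
\end{equation}
where $B_\varepsilon$ is a single-letter quantity and $-o(1)\le\theta_n\le\gamma+o(1)$. The value $\theta_n=0$ comes from the meta converse, and $\theta_n=\gamma$ from random coding. Our hypotheses hold for almost every DMC with at least three outputs. For equiprobable messages, the same analysis shortens the interval of \cite{Mou} to length $\gamma$ for these channels.

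Next, we prove a new converse, which shows that $\theta_n$ is close to $\gamma$ when the channel has outputs with nearly proportional likelihoods. In particular, $\theta_n\to\gamma$ for every binary-input channel with mutually absolutely continuous outputs whose log-likelihood ratio has a finite accumulation point. The idea is to condition on everything except the fine detail of boundedly many outputs. The likelihoods of the codewords then have nearly Gaussian fluctuations, and a Gaussian inequality shows that no correlation among them is better than independence. For a fixed finite output alphabet, we do not determine $\theta_n$ exactly.

Section \ref{S2} fixes the information quantities. Section \ref{S3} defines the constant and proves the Gaussian inequality. Section \ref{S4} gives non-asymptotic bounds, including the new converse. Section \ref{S5} states and proves the main results, and Section \ref{S6} describes what is left open.

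\section{Notations and Information Quantities}\label{S2}
Logarithms are natural. We write $\Phi_v$ and $\varphi_v$ for the distribution function and the density of $\mathcal N(0,v)$, omitting $v$ when $v=1$. We denote by $N$ and $N_d$ standard Gaussian variables in $\R$ and $\R^d$, and by $\sE$ an exponential variable with mean $1$. These are independent of everything else.

\subsection{Memoryless channel}
The channel $W=(W_x)_{x\in\cX}$ has a finite input alphabet, a measurable output space, and capacity $C>0$. It is a DMC when the output space is finite. Let $\Pi$ be the set of capacity-achieving input distributions, $Q$ their common output distribution, and $r_x:=dW_x/dQ$. We assume the following throughout.
\begin{itemize}
\item[(A1)] Every $r_x$ is bounded and positive.
\item[(A2)] For $P\in\Pi$, $t\neq0$, and $(X,Y)\sim P\times W$, the variable $e^{it\log r_X(Y)}$ is almost surely equal neither to a function of $X$ nor to a function of $Y$.
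\end{itemize}
For a DMC, (A1) says that all transition probabilities are positive. Condition (A2) holds when $\log(r_x/r_{x'})$ is non-lattice for all $x\ne x'$. Hence both hold for Lebesgue-almost every DMC with at least three outputs.

Let $D_x\le C$, $v_x$, and $t_x$ be the mean, the variance, and the third central moment of $\log r_x$ under $W_x$. Put $\cX_0:=\{x:D_x=C\}$. By (A1), $v_x>0$ on $\cX_0$. Let $f=(f_1,\ldots,f_d)$ be an orthonormal basis of the span of the bounded functions $r_x-1$ and $r_x\log r_x-D_x$ ($x\in\cX$) in $L^2(Q)$. For $h\in\R^{\cX}$, define
\[
\Delta(h):=\sum_xh_x(C-D_x),\quad V(h):=\sum_xh_xv_x,\quad T(h):=\sum_xh_xt_x,\quad \bar f(h):=\sum_xh_x\E_{W_x}f .
\]
A distribution $P$ belongs to $\Pi$ if and only if $\Delta(P)=0$ and $\bar f(P)=0$.

Let $V_+$ and $V_-$ be the maximum and the minimum of $V$ on $\Pi$. By (A2), $V_->0$. For real $u$, put $V_u:=V_+$ if $u>0$ and $V_u:=V_-$ otherwise, and define
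\[
\Phi_*(u):=\Phi_{V_u}(u),\qquad \varphi_*(u):=\varphi_{V_u}(u),\qquad \Pi_u:=\{P\in\Pi:V(P)=V_u\}.
\]
Let $\cX_u$ be the union of the supports of the members of $\Pi_u$. Let $\mathcal H_u$ be the cone of vectors $h$ that have sum zero, vanish outside $\cX_0$, and are non-negative outside $\cX_u$. Put $e_u(P):=(V_+-V(P))_+$ for $u>0$ and $e_u(P):=(V(P)-V_-)_+$ for $u\le 0$. Hoffman's bound \cite{Hof} says that the distance to a non-empty polyhedron is at most a constant times the violation of its constraints. Hence, uniformly over distributions $P$,
\begin{equation}
\dist(P,\Pi)=O(\Delta(P)+\|\bar f(P)\|),\qquad
\dist(P,\Pi_u)=O(\Delta(P)+\|\bar f(P)\|+e_u(P)).
\label{hof}
\end{equation}
Applying the first bound to $P+sh$, with $P$ in the relative interior of $\Pi_u$ and $s>0$ small, we get
\begin{equation}
uV(h)\le O(|u|\,\|\bar f(h)\|)\qquad(h\in\mathcal H_u).
\label{gain}
\end{equation}

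\begin{definition}
The channel is \emph{$(\delta,\kappa)$-fine} when there are $s>0$ and a set $\cB$ with $Q(\cB)>0$ such that, for every $x$,
\[
\sup_{\cB}\log r_x-\inf_{\cB}\log r_x\le\delta,\qquad s^2\le\Var_Q(\log r_x\mid\cB)\le\kappa s^2 .
\]
It is \emph{fine} when, for some $\kappa$, it is $(\delta,\kappa)$-fine for all $\delta>0$.
\end{definition}

A DMC is $(\delta,\kappa)$-fine if it has two outputs $y,y'$ for which the numbers $|\log(r_x(y)/r_x(y'))|$ lie in $(0,\delta]$ and are within a factor $\sqrt\kappa$ of each other. A binary-input channel with mutually absolutely continuous outputs satisfies (A1). It is fine if the support of its log-likelihood ratio has a finite accumulation point, because $\log r_0$ and $\log r_1$ are smooth functions of that ratio with non-vanishing derivatives. The binary-input Gaussian channel is an example.

For a fine channel, (A2) is automatic. Indeed, if (A2) fails and $\delta$ is small, then on $\cB$ either the functions $r_x$ or their ratios are constant, for $x$ in the support of $P$. Since $\sum_xP(x)r_x=1$, both cases contradict $s>0$.

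\subsection{Markovian source}
The source $M^k=(M_1,\ldots,M_k)$ is a finite irreducible aperiodic Markov chain with any initial distribution. Put $\ell_k:=-\log P_{M^k}(M^k)$. Let $\Lambda_s(z)$ be the logarithm of the Perron--Frobenius eigenvalue of the transition matrix with its non-zero entries raised to the power $1-z$. Analytic perturbation of this simple dominant eigenvalue gives, for small complex $z$,
\begin{equation}
\E e^{z\ell_k}=e^{k\Lambda_s(z)+\beta_s(z)}+O(|z|\varrho^k),
\label{perron}
\end{equation}
where $\varrho<1$, $\beta_s$ is analytic, and $\beta_s(0)=0$. We put $H:=\Lambda_s'(0)$, $V_s:=\Lambda_s''(0)$, $T_s:=\Lambda_s'''(0)$, and $b:=\beta_s'(0)=\lim_k(\E\ell_k-kH)$. We assume $H>0$ and $V_s>0$.

\subsection{Limit theorems}
We use the following form of the theorems of Stone and Esseen. Appendix \ref{ApA} recalls the proof.

\begin{proposition}\label{llt}
For each $n$, let $(\xi_{nj},\xi'_{nj})_{j\le n}$ be independent centered vectors in $\R\times\R^{d'}$ with uniformly bounded fourth moments. Assume that their average covariance converges to that of a centered Gaussian vector $(\xi,\xi')$ with $\Var\xi=v>0$, and that
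\[
\limsup_n\sup_{t_0\le|t|\le t_1}\frac1n\sum_j|\E e^{it\xi_{nj}}|<1\qquad(0<t_0<t_1).
\]
Let $u_n\to u$ and $S_n:=\sum_j\xi_{nj}-\sqrt n\,u_n$.

(a) If $F$ is continuous almost everywhere for the limiting measure below and $|F(t,g)|=O(1/(1+t^2))$, then
\[
\sqrt n\,\E F\Big(S_n,\frac1{\sqrt n}\sum_j\xi'_{nj}\Big)\to\varphi_v(u)\int\E[F(t,\xi')\mid\xi=u]\,dt .
\]

(b) If $v_n$ and $T_n$ are the average second and third moments of the $\xi_{nj}$, then
\[
\Pr\{S_n>0\}=1-\Phi_{v_n}(u_n)+\frac{T_n(u^2-v)}{6v^2\sqrt n}\varphi_v(u)+o(n^{-1/2}).
\]
\end{proposition}

We also use the Berry--Esseen theorem. It shows in particular that such a sum falls in any interval of length $l$ with probability $O((1+l)/\sqrt n)$. We call this the \emph{concentration bound}.

\section{Gaussian Quantities and a Gaussian Inequality}\label{S3}
\subsection{The constant $A(U)$}
For $P\in\Pi_u$, $h\in\mathcal H_u$, and $(X,Y)\sim P\times W$, put
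\[
\Sigma_P:=\E\Cov(f(Y)\mid X),\qquad c_P:=\E\Cov(f(Y),\log r_X(Y)\mid X),
\]
and define a Gaussian vector and a number by
\begin{equation}
G(u,P,h)\sim\mathcal N\Big(\bar f(h)+\frac{u\,c_P}{V_u},\ \Sigma_P-\frac{c_Pc_P^{\top}}{V_u}\Big),\qquad
a(u,P,h):=\frac{T(P)(u^2-V_u)}{6V_u^2}+\frac{uV(h)}{2V_u}.
\label{Ga}
\end{equation}
These describe a codeword of type $P+h/\sqrt n$ whose information density equals $nC+\sqrt n\,u$. The vector $G$ is the fluctuation of its output, and $a$ is the correction to its Gaussian approximation. Perturbations of this size were used for channel coding in \cite{Mou}.

Given a real random variable $U$, put $\psi:=\E\varphi_*(U)$, and let $\tilde U$ have the law $\varphi_*(u)P_U(du)/\psi$. A \emph{strategy} is a random pair $(P,h)\in\Pi_{\tilde U}\times\mathcal H_{\tilde U}$, jointly distributed with $\tilde U$, such that $\|\bar f(h)\|^2$ and $a(\tilde U,P,h)$ are integrable. Let $P_G$ be the unconditional law of $G(\tilde U,P,h)$. We define
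\begin{equation}
J(P,h):=\E a(\tilde U,P,h)-D(P_G\|P_{N_d}),\qquad A(U):=-\log\psi+\sup_{\text{strategies}}J(P,h).
\label{defA}
\end{equation}
A closed form for symmetric channels is given in Corollary \ref{sym}.

\begin{lemma}\label{semi}
The number $A(U)$ is finite. If strategies $(P_j,h_j)$ converge to $(P,h)$ almost surely, and $\|\bar f(h_j)\|^2+|a(\tilde U,P_j,h_j)|$ is dominated by an integrable variable, then $\liminf_jJ(P_j,h_j)\ge J(P,h)$.
\end{lemma}
\begin{proof}
The covariance in \eqref{Ga} is positive definite. Otherwise, for some $\vartheta\neq0$, we have $\vartheta\cdot f(y)=\alpha(x)+\beta\log r_x(y)$ for all $x$ in the support of $P$ and almost all $y$. If $\beta\ne0$, all these $W_x$ coincide, contradicting $C>0$. If $\beta=0$, then $\vartheta\cdot f$ is constant, which is impossible. By compactness of $\Pi$, the Lebesgue densities $q$ of all the laws $P_G$ are bounded by one constant $q_0$. Also,
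\[
D(P_G\|P_{N_d})=\tfrac12\E\|G\|^2+\tfrac d2\log2\pi+\log q_0-\int q\log(q_0/q).
\]
Along the given sequence, $\E a$ and $\E\|G\|^2$ converge, and the densities converge pointwise. Fatou's lemma for the last integral proves the second claim. The choice $h=0$ gives $A(U)>-\infty$. The bound $D(P_G\|P_{N_d})\ge\frac14\E\|G\|^2-\log\E e^{\|N_d\|^2/4}$ and \eqref{gain} give $A(U)<\infty$.
\end{proof}

\subsection{The probability that no threshold is exceeded}
The next lemma is a one-sided, asymptotic analogue of \v{S}id\'ak's inequality \cite{Sid}. For a common threshold, an exact comparison is given by Mulgund's solution of the weak simplex conjecture \cite{Mul}. We need unequal thresholds, and give a direct proof. The comparison with a truncated Gaussian is in the spirit of Szarek and Werner \cite{SW}.

\begin{lemma}\label{gauss}
For every $\epsilon>0$ there is $p_0>0$ with the following property. Let $(X_i)$ be a finite Gaussian vector with standard normal marginals and arbitrary correlations. If $p_i:=\Pr\{X_i>c_i\}\in(0,p_0]$ for all $i$, then
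\[
\Pr\{X_i\le c_i\text{ for all }i\}\ge e^{-\lambda}-2\epsilon,\qquad\lambda:=\sum_ip_i .
\]
\end{lemma}
\begin{proof}
By approximation, we may assume that the correlation matrix $R$ is non-singular. For $0<s\le1$, redefine $c_i=c_i(s)$ by $1-\Phi(c_i)=sp_i$. Let $\mathcal K_s:=\{X_i\le c_i\text{ for all }i\}$ and $q(s):=\Pr(\mathcal K_s)$, so that $q(0+)=1$. Put
\[
\beta_i(x):=\Pr\{X_j\le c_j\text{ for all }j\ne i\mid X_i=x\},\qquad
\alpha_i:=\frac{\beta_i(c_i)}{q(s)},\qquad \mu_i:=\alpha_i\varphi(c_i).
\]
Then $-q'/q=\sum_ip_i\alpha_i$. We bound this sum at any $s$ with $q(s)\ge\epsilon$, where $\alpha_i\le1/\epsilon$.

\noindent{\it Step (i):} Let $m_i:=\E[X_i\mid\mathcal K_s]$. Gaussian integration by parts gives $m_i=-\sum_jR_{ij}\mu_j$. Hence
\begin{equation}
\sum_i\mu_im_i\le0 .\label{psd}
\end{equation}

\noindent{\it Step (ii):} Given $\mathcal K_s$, the variable $X_i$ has the density $\varphi\beta_i/q$ on $(-\infty,c_i]$, whose value at $c_i$ is $\mu_i$. Define $d_i$ by $\varphi(d_i)/\Phi(d_i)=\mu_i$. The density $\varphi(x-c_i+d_i)/\Phi(d_i)$ on $(-\infty,c_i]$ also has the value $\mu_i$ at $c_i$, and its mean is $c_i-d_i-\mu_i$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, $\beta_i$ is log-concave. So the logarithm of the ratio of the first density to the second is concave and vanishes at $c_i$. It is therefore non-negative exactly on an interval ending at $c_i$. As both densities have mass one,
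\begin{equation}
m_i\ge c_i-d_i-\mu_i .\label{mean}
\end{equation}

\noindent{\it Step (iii):} For small $p_0$ we have $c_i,d_i\ge1$, and hence $-\log\Phi(d_i)\le(1-\Phi(d_i))/\Phi(d_i)\le\mu_i$. Thus
\[
\log\alpha_i=\tfrac12(c_i^2-d_i^2)-\log\Phi(d_i)\le c_i(c_i-d_i)+\mu_i .
\]
Put $\tilde p_i:=\varphi(c_i)/c_i$. From \eqref{psd}, \eqref{mean}, and $\alpha\log\alpha\ge\alpha-1$, we get
\[
0\ge\sum_i\tilde p_i\alpha_i(\log\alpha_i-2c_i\mu_i)\ge\sum_i\tilde p_i\Big(\alpha_i-1-\frac{2c_i\varphi(c_i)}{\epsilon^2}\Big).
\]
Since $sp_i\le\tilde p_i\le(1+c_i^{-2})sp_i$, this gives $-q'/q\le(1+\epsilon)\lambda$ when $p_0$ is small. We integrate until $s=1$ or until $q$ reaches $\epsilon$. In both cases, $q(1)\ge e^{-(1+\epsilon)\lambda}-\epsilon\ge e^{-\lambda}-2\epsilon$.
\end{proof}

\begin{lemma}\label{clt}
For every $\epsilon>0$ there is $p_0>0$, and for every $p_1>0$ there is then $\delta_1>0$, with the following property. Let $X_i=\sum_j\xi_{ij}$, where the finite vectors $(\xi_{ij})_i$ are independent for different $j$, and $|\xi_{ij}-\E\xi_{ij}|\le\delta_1\sqrt{\Var X_i}$. If $p_i:=\Pr\{X_i>c_i\}\in[p_1,p_0]$ for all $i$, then
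\[
\Pr\{X_i>c_i\text{ for some }i\}\le1-e^{-\sum_ip_i}+\epsilon .
\]
\end{lemma}
\begin{proof}
Take $p_0<1$ from Lemma \ref{gauss} with $\epsilon/3$. The claim is trivial if there are more than $p_1^{-1}\log(1/\epsilon)$ indices $i$. Suppose that it fails along a sequence with $\delta_1\to0$. After standardizing and passing to a subsequence, the number of indices is constant, and the correlations and thresholds converge. The multivariate Lindeberg theorem then contradicts Lemma \ref{gauss}.
\end{proof}

\section{Single Shot Setting}\label{S4}
\subsection{Problem formulation}
A message $M$ takes finitely many values $m$, with probabilities $p_m>0$. The encoder assigns a codeword $x_m=(x_{m,1},\ldots,x_{m,n})$ to $m$. In this section, $n$ is fixed. Put
\[
Z_m:=p_m\prod_{j=1}^nr_{x_{m,j}}(Y_j).
\]
We write $\E_Q$ when $Y^n\sim Q^n$. The symbols $\Pr$ and $\E$ refer to the actual transmission of $M$. The optimal decoder succeeds with probability $\E_Q\max_mZ_m$, and $\Pjs$ denotes the minimum error probability over all encoders. We often use the change of measure
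\begin{equation}
\sum_m\E_Q[Z_mF(m,Y^n)]=\E F(M,Y^n).\label{com}
\end{equation}

\subsection{Direct part}
The following bound is the independent rounding used for channel coding by Barman and Fawzi \cite{BF}.

\begin{lemma}\label{dir}
Draw the codewords independently, with laws that may depend on $m$. For a fixed output $y^n$, let $\bar\lambda_{y^n}(z)$ be the expected number of $m$ with $Z_m>z$. Then
\[
1-\Pjs\ge\E_Q\int_0^\infty\big(1-e^{-\bar\lambda_{Y^n}(z)}\big)dz .
\]
\end{lemma}
\begin{proof}
Use $\max_mZ_m=\int_0^\infty\one\{\max_mZ_m>z\}dz$, independence, and $1-p\le e^{-p}$.
\end{proof}

\subsection{Converse part}
For any positive function $z_0$ of the output, $\max_mZ_m\le z_0+\sum_m(Z_m-z_0)_+$. By \eqref{com}, an optimal code therefore satisfies
\begin{equation}
1-\Pjs\le\E_Qz_0+\Pr\{\log(Z_M/z_0)>\sE\}.
\label{meta}
\end{equation}
This is a form of the meta converse \cite{PPV,KV}. Our new converse replaces $\sE$, whose mean is $1$, by a variable whose mean is nearly $1+\gamma$. It is motivated by the Poisson structure of the leading particles in systems with independent increments \cite{Lig,RA}.

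\begin{lemma}\label{new}
For every $\eta\in(0,1)$ and $\kappa\ge1$ there is $\delta>0$ such that, for each $(\delta,\kappa)$-fine channel, there is $n_0$ with the following property. For every $n\ge n_0$, every encoder, and every positive function $z_0$ of $(Y_j)_{j>n_0}$,
\begin{equation}
\E_Q\max_mZ_m\le(1+\eta)\E_Qz_0+\Pr\{\log(Z_M/z_0)>\Theta\}.
\label{newb}
\end{equation}
Here $\Theta$ is a fixed function of the first $n_0$ inputs and outputs and of independent randomness. It is bounded below, and $1+\gamma-\eta\le\E[\Theta\mid M]<\infty$.
\end{lemma}

\begin{proof}
\noindent{\it Step (i):} We choose constants. Let $\Gamma$ be an independent variable with distribution function $e^{-e^{-t}}$, whose mean is $\gamma$. Let $\Gamma_L$ be $\Gamma$ clipped to $[-L,L]$. Take $L$ with $e^{-L}\le\eta/2$ and $\E\Gamma_L\ge\gamma-\eta/2$. Put $\epsilon:=\eta e^{-L}/2$, and take $p_0$ from Lemma \ref{clt}. Put
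\[
K_0:=L+\log(1/p_0),\qquad K_1:=L+4\kappa\sigma^2,
\]
where the large number $\sigma$ is chosen in Step (iv), depending only on $\eta$ and $\kappa$. The number $\delta$ is chosen after $\sigma$.

\noindent{\it Step (ii):} We hide some outputs. Put $\nu:=\lceil\sigma^2/s^2\rceil$. Let $\mathcal E$ be the event that $Y_j\in\cB$ for at least $\nu$ indices $j\le n_0$. On $\mathcal E$, let $\cJ$ consist of the first $\nu$ such indices; otherwise let $\cJ$ be empty. Let $\cG$ be generated by $\cJ$ and $(Y_j)_{j\notin\cJ}$. Under $Q^n$ and given $\cG$, the hidden outputs are independent with law $Q(\cdot\mid\cB)$. Define
\[
\zeta_x:=\log\frac{r_x}{\E_Q[r_x\mid\cB]},\qquad X_m:=\sum_{j\in\cJ}\zeta_{x_{m,j}}(Y_j),\qquad \tau_m:=\log\frac{Z_m}{z_0}=\tau_m^0+X_m .
\]
Then $\tau_m^0$ and $z_0$ are $\cG$-measurable. On $\cB$, we have $|\zeta_x|\le\delta$ and $W_x(\cdot\mid\cB)=e^{\zeta_x}Q(\cdot\mid\cB)$.

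Let $s_x^2:=\Var_Q(\zeta_x\mid\cB)$. Expanding $e^{\zeta_x}$ shows that the mean of $\zeta_x$ is $-\frac12s_x^2(1+O(\delta))$ under $Q(\cdot\mid\cB)$ and $\frac12s_x^2(1+O(\delta))$ under $W_x(\cdot\mid\cB)$. Its variance under the latter is $s_x^2(1+O(\delta))$. Since $\sigma^2\le\nu s^2\le2\sigma^2$, the following statements hold on $\mathcal E$, given $\cG$, for small $\delta$.
\begin{itemize}
\item Under $Q^n$, $e^{X_m}$ has mean $1$, and $X_m$ has mean at least $-2\kappa\sigma^2$ and variance at least $\sigma^2$.
\item When $m$ is sent, $X_m$ has mean in $[\sigma^2/4,2\kappa\sigma^2]$ and variance at most $4\kappa\sigma^2$.
\end{itemize}

\noindent{\it Step (iii):} We bound the conditional law of the maximum. Call $m$ \emph{regular} when $\mathcal E$ holds and $-K_1\le\tau_m^0\le-K_0$. Let $\lambda(t)$ and $\lambda'(t)$ be the sums of $Q^n(\tau_m>t\mid\cG)$ over the regular and the irregular $m$, respectively.

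Let $|t|\le L$ and let $m$ be regular. Markov's inequality gives $Q^n(\tau_m>t\mid\cG)\le e^{L-K_0}=p_0$. For small $\delta$, the Berry--Esseen theorem bounds the same probability below by
\[
p_1:=\tfrac12\big(1-\Phi((L+K_1+2\kappa\sigma^2)/\sigma)\big).
\]
We take $\delta$ so small that also $2\delta/\sigma\le\delta_1$. Lemma \ref{clt}, the union bound, and the tangent to $1-e^{-\lambda}$ at $\lambda=e^{-t}$ give
\[
Q^n(\max_m\tau_m>t\mid\cG)\le\big[1-(1+e^{-t})e^{-e^{-t}}\big]+\epsilon+e^{-e^{-t}}\lambda(t)+\lambda'(t).
\]
For $t>L$ we use the bound $\lambda(t)+\lambda'(t)$, and for $t<-L$ the bound $1$. The coefficient of $\lambda(t)$ is thus the distribution function of $\Gamma_L$.

We multiply by $z_0e^t$, integrate over $t$, and take $\E_Q$. The term in brackets, times $e^t$, is non-negative and has integral $1$ over $\R$. Also, $\int_{-\infty}^\tau e^t\Pr\{\Gamma_L\le t\}dt=e^\tau\Pr\{\sE+\Gamma_L<\tau\}$. Hence \eqref{com} gives
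\begin{equation}
\E_Q\max_mZ_m\le(1+\eta)\E_Qz_0+\Pr\{M\text{ regular},\,\tau_M>\sE+\Gamma_L\}+\Pr\{M\text{ irregular},\,\tau_M>\sE-L\}.
\label{split}
\end{equation}

\noindent{\it Step (iv):} Let $\mathcal F:=\mathcal E\cap\{L+\sE+K_0\le X_M\le K_1-L\}$. Define $\Theta:=\sE+\Gamma_L$ on $\mathcal F$, and $\Theta:=-L$ otherwise. On $\mathcal F$, the condition $-L\le\tau_M\le L+\sE$ forces $M$ to be regular. So both events in \eqref{split}, which are disjoint, imply $\tau_M>\Theta$. This proves \eqref{newb}.

By Step (ii) and Chebyshev's inequality, $\Pr(\mathcal E\setminus\mathcal F\mid M)\to0$ uniformly as $\sigma\to\infty$. Since $W_x(\cB)>0$ for all $x$, $\Pr(\mathcal E^c\mid M)\to0$ uniformly as $n_0\to\infty$. For large $\sigma$, and then large $n_0$, we therefore have
\[
\E[\Theta\mid M]\ge1+\E\Gamma_L-\E[(\sE+2L)\one_{\mathcal F^c}\mid M]\ge1+\gamma-\eta .\qedhere
\]
\end{proof}

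\section{$n$-fold Memoryless Channel}\label{S5}
\subsection{Formulation and notations}
Let $\K(n,\varepsilon)$ be the largest $k$ for which $M^k$ can be sent with $n$ channel uses and error probability at most $\varepsilon$. Put
\[
w:=CV_s/H,\qquad\Psi(R):=\E\Phi_*(R+\sqrt w\,N).
\]
This is the switched Gaussian convolution distribution of \cite{YH}. For $0<\varepsilon<1$, put $R:=\Psi^{-1}(\varepsilon)$ and
\begin{equation}
B_\varepsilon:=A(R+\sqrt w\,N)-b-\frac{V_sR}{2H}\,\frac{\Psi''(R)}{\Psi'(R)}-\frac{CT_s}{6H}\,\frac{\Psi'''(R)}{\Psi'(R)} .
\label{defB}
\end{equation}

We also consider a general sequence of messages, one for each $n$. For these, we put
\begin{gather*}
u_m:=\frac{-\log p_m-nC-\frac12\log n}{\sqrt n},\qquad U_n:=u_M,\\
\tau_m:=\log(\sqrt n\,Z_m)=\sum_j\log r_{x_{m,j}}(Y_j)-nC-\sqrt n\,u_m,\qquad G_n:=\frac1{\sqrt n}\sum_{j>n_0}f(Y_j).
\end{gather*}
Here $n_0=0$ except when Lemma \ref{new} is used.

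\subsection{Constant order analysis and comparison}
\begin{theorem}\label{T1}
Assume (A1) and (A2), and let $0<\varepsilon<1$. Then \eqref{main} holds for large $n$, with numbers $\theta_n$ satisfying the following.

(a) $0\le\liminf\theta_n\le\limsup\theta_n\le\gamma$.

(b) For every $\eta>0$ and $\kappa\geq1$, there is $\delta>0$, depending on nothing else, such that $\liminf\theta_n\ge\gamma-\eta$ whenever the channel is $(\delta,\kappa)$-fine.

(c) If the channel is fine, then $\theta_n\to\gamma$.
\end{theorem}

For example, if $H>\gamma$, part (a) leaves at most two candidates for $\K(n,\varepsilon)$ when $n$ is large. Theorem \ref{T1} is deduced in Appendix \ref{ApB} from the following result for general messages.

\begin{theorem}\label{T2}
Assume (A1) and (A2). Suppose that $U_n$ converges to $U$ in law and $\E U_n^2\to\E U^2<\infty$. If $V_-<V_+$, suppose also that $\Pr\{U=0\}=0$. Then, with $\psi=\E\varphi_*(U)$,
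\[
\Pjs=\E\Phi_*(U_n)-\frac{\psi}{\sqrt n}\big(A(U)-\theta_n\big),
\]
where $\theta_n$ satisfies (a), (b), and (c) of Theorem \ref{T1}.
\end{theorem}

For equiprobable messages, $U$ is a constant. The optimal error is non-decreasing in the number of messages, so Theorem \ref{T2} can be inverted as follows.

\begin{corollary}\label{chan}
Let $M^*(n,\varepsilon)$ be the largest size of a channel code with average error at most $\varepsilon$, where $\varepsilon\ne\frac12$ if $V_-<V_+$. With $u:=\Phi_*^{-1}(\varepsilon)$ and $\theta_n$ satisfying (a)--(c),
\[
\log M^*(n,\varepsilon)=nC+\sqrt n\,u+\tfrac12\log n+A(u)-\theta_n .
\]
\end{corollary}

\begin{corollary}\label{sym}
Suppose that $\cX=\{0,1\}$ and that an involution of the output space exchanges $W_0$ and $W_1$. Put $V:=v_0$, $T:=t_0$, $z:=\Phi^{-1}(\varepsilon)$, $\iota:=\frac12\sum_xr_x\log r_x$, and $\rho:=\Var_Q(\iota)/(V+w)$. Then $\Psi^{-1}(\varepsilon)=z\sqrt{V+w}$ and
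\[
B_\varepsilon=\frac{\log(2\pi(V+w))}2+\frac{(1-\rho)z^2+\rho+\log(1-\rho)}2+\frac{(T-CT_s/H)(z^2-1)}{6(V+w)}+\frac{V_sz^2}{2H}-b .
\]
The constant $A(u)$ in Corollary \ref{chan} is the same expression with $w=V_s=T_s=b=0$.
\end{corollary}
\begin{proof}
Here $P$ is uniform, $V(h)=0$, and $\tilde U\sim\mathcal N(\frac{RV}{V+w},\frac{wV}{V+w})$. Hence $\E a=T(z^2-1)/(6(V+w))$. Suppose that $\iota$ is not constant, and take $f_1$ proportional to $\iota-C$. Then $c_P=(\sqrt{\Var_Q\iota},0,\ldots,0)$, and the first coordinate of $G$ is $\mathcal N(z\sqrt\rho,1-\rho)$ for every strategy. By data processing,
\[
D(P_G\|P_{N_d})\ge\tfrac12\big(\rho z^2-\rho-\log(1-\rho)\big).
\]
Take $h$ centered Gaussian, independent of $\tilde U$, with the multinomial covariance of $P$. Then $\bar f(h)$ has covariance $I-\Sigma_P$, so the other coordinates of $G$ are independent standard normal, and equality holds. If $\iota$ is constant, the same $h$ gives divergence $0$. Now substitute $\Psi=\Phi_{V+w}$ in \eqref{defB}.
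\end{proof}

In particular, the binary-input Gaussian channel satisfies
\[
\log M^*(n,\varepsilon)=nC+\sqrt{nV}z+\frac{\log(2\pi nV)}2+\frac{(1-\rho)z^2+\rho+\log(1-\rho)}2+\frac{T(z^2-1)}{6V}-\gamma+o(1).
\]

\subsection{A single codeword}
\begin{lemma}\label{one}
Let $u_n\to u$ with $V_{u_n}=V_u$. Suppose that the transmitted word has type $\hat P_n=P_n+h_n/\sqrt n$, where $P_n\in\Pi_u$, $P_n\to P$, $h_n\to h$, and $n\Delta(\hat P_n)$ is bounded. Let $\tau$ be $\tau_m$ for this word with $u_m=u_n$, and let $G=G(u,P,h)$. Let $\chi$ be bounded and continuous. Let $\Theta$ be an integrable function of the first $n_0$ inputs and outputs and of independent randomness. Then
\begin{align}
\sqrt n\,\E[\chi(G_n)e^{-\tau}\one\{\tau>0\}]&\to\varphi_*(u)\E\chi(G),\label{oneA}\\
\sqrt n\big(\Pr\{\tau>\chi(G_n)+\Theta\}-1+\Phi_*(u_n)\big)&=\varphi_*(u)\big(a(u,P,h)-n\Delta(\hat P_n)-\E\Theta-\E\chi(G)\big)+o(1).\label{oneB}
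\end{align}
\end{lemma}
\begin{proof}
The first half of (A2) lets us apply Proposition \ref{llt} to the centered vectors $(\log r_{x_j}(Y_j),f(Y_j))$. Since $\E G_n\to\bar f(h)$, the limiting conditional law of $G_n$ is that of $G$. Part (a) gives \eqref{oneA}.

The variable $\tau+\sqrt nu_n$ has mean $-n\Delta(\hat P_n)$ and variance $nV_u+\sqrt nV(h_n)$. Since $\partial_v\Phi_v(u)=-u\varphi_v(u)/(2v)$, part (b) gives \eqref{oneB} for $\chi=\Theta=0$.

In general, we may fix the first $n_0$ inputs by passing to subsequences. We condition on $\Theta$ and the first $n_0$ outputs, and apply part (a) to the remaining coordinates. The function $\one\{t>0\}-\one\{t>\chi(g)+\Theta\}$, and any shift of it in $t$, has integral $\chi(g)+\Theta$. By the concentration bound, the conditional expectations are $O((1+|\Theta|)/\sqrt n)$. Dominated convergence completes the proof.
\end{proof}

\subsection{Direct part}
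We prove $\limsup\theta_n\le\gamma$ in Theorem \ref{T2}.

\noindent{\it Step (i):} We construct the random code. Fix a strategy. We truncate $h$, move $P$ slightly into the relative interior of $\Pi_{\tilde U}$, and quantize both. By Lemma \ref{semi}, this lowers $J$ by an arbitrarily small amount. So we may assume that the strategy is $(P_I,h_I)$, where the label $I$ takes finitely many values and determines $V_{\tilde U}$, and $P_I$ has support $\cX_{\tilde U}$. We attach $I$ to $U$ by the same conditional law.

Couple the variables so that $U_n\to U$ almost surely. Put $I_n:=I$ when $V_{U_n}=V_U$. Otherwise, let $I_n$ be an extra label with $h=0$ and $P$ in the relative interior of $\Pi_{U_n}$. Then $I_n=I$ eventually, almost surely.

For the message $m$, draw a label $i$ from the conditional law of $I_n$ given $U_n=u_m$. Put $P_{i,n}:=P_i+h_i/\sqrt n$, which is a distribution on $\cX_0$ for large $n$. Draw the codeword with probability
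\[
\frac1{\omega_{i,n}}P_{i,n}^n(x^n)\,\omega\big(\sqrt n(\hat P_{x^n}-P_{i,n})\big).
\]
Here $\hat P_{x^n}$ is the type, and $\omega\ge0$ is continuous, positive at $0$, and supported in a small ball. By the central limit theorem, the normalizer $\omega_{i,n}$ has a positive limit, and $\sqrt n(\hat P_{x^n}-P_i)$ converges in law to $h_i$ plus a small bounded noise supported on the support of $P_i$. This defines a new strategy. By Lemma \ref{semi}, its value is at least that of the old one minus an arbitrarily small amount, if the ball is small. Below, $a$, $G$, and $J$ refer to the new strategy.

\noindent{\it Step (ii):} We average Lemma \ref{one} over the message and the codeword. For our codewords, $\Delta=0$, and the left-hand sides of \eqref{oneA} and \eqref{oneB} are uniformly bounded by the Berry--Esseen theorem. Hence, for fixed $L$,
\begin{align}
\sqrt n\,\E[\chi(G_n)e^{-\tau_M}\one\{\tau_M>0\}]&\to\psi\,\E\chi(G),\label{dA}\\
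\sqrt n\big(\Pr\{\tau_M>L+\sE\}-1+\E\Phi_*(U_n)\big)&\to\psi(\E a-L-1).\label{dB}
\end{align}

\noindent{\it Step (iii):} We evaluate $\lambda_y(t):=\bar\lambda_y(e^t/\sqrt n)$ for a fixed output $y=y^n$. Put $S_i(y):=\prod_j\sum_xP_{i,n}(x)r_x(y_j)$. The second moment $\E_QS_i^2=(1+O(1/n))^n$ is bounded. Bayes' rule gives
\begin{equation}
\lambda_y(t)=\E\bigg[\frac{S_{I_n}(y)}{\omega_{I_n,n}}\,\sqrt n\,\E'\Big[e^{-\tau}\one\{\tau>t\}\,\omega\big(\sqrt n(\hat P_{X^n}-P_{I_n,n})\big)\Big]\bigg].
\label{bayes}
\end{equation}
The outer expectation is over $(U_n,I_n)$, and $\tau=\sum_j\log r_{X_j}(y_j)-nC-\sqrt n\,U_n$. Under $\E'$, the letters $X_j$ are independent, with laws proportional to $P_{I_n,n}(x)r_x(y_j)$.

For each label, the average conditional variance of $\log r_{X_j}(Y_j)$ given $Y_j$ has a positive limit under $Q^n$, by (A2). Call $y$ \emph{typical} if, for every label, this average is at least half of its limit. Atypical outputs have exponentially small probability under $Q^n$ by Hoeffding's inequality. By the Cauchy--Schwarz inequality, the same holds under the actual transmission. For typical $y$, the concentration bound gives
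\begin{equation}
\lambda_y(t)\le c\,e^{-t}\sum_iS_i(y),\label{dom}
\end{equation}
with $c$ independent of $n$, $y$, and $t$.

Consider a sequence of outputs for which $G_n\to g$ and the empirical law of the vectors $(r_x(y_j))_x$ converges to their law under $Q$. We expand in powers of $n^{-1/2}$. Since $f$ spans all $r_x-1$ and $r_x\log r_x-D_x$, the following quantities converge to affine functions of $g$: the number $\log S_i(y)$, the $\E'$-mean of $n^{-1/2}(\sum_j\log r_{X_j}(y_j)-nC)$, and the $\E'$-mean of $\sqrt n(\hat P_{X^n}-P_{i,n})$. The average covariances converge to limits independent of $g$. The second half of (A2) gives the non-lattice condition of Proposition \ref{llt}. Part (a) of that proposition and dominated convergence in \eqref{bayes} now give
\[
\lambda_y(t)\to e^{-t}\Lambda(g)
\]
for a function $\Lambda\ge0$ of $g$ alone. Thus, under $Q^n$, the pair $(G_n,\lambda_Y(t))$ converges in law to $(N_d,e^{-t}\Lambda(N_d))$.

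By \eqref{com}, the left-hand side of \eqref{dA} is $\E_Q[\chi(G_n)\lambda_Y(0)]$. The atypical outputs contribute $o(1)$ to it, and \eqref{dom} gives uniform integrability on the typical ones. Therefore $\Lambda/\psi=dP_G/dP_{N_d}$.

\noindent{\it Step (iv):} Lemma \ref{dir} gives $\sqrt n(1-\Pjs)\ge\E_Q\int e^t(1-e^{-\lambda_Y(t)})dt$. For $t>L$, we use $1-e^{-\lambda}\ge\lambda-\min\{\lambda,\lambda^2\}$. By \eqref{com}, the linear term contributes $\sqrt n\Pr\{\tau_M>L+\sE\}$. By \eqref{dom} and the estimate for atypical outputs, the correction is $O(e^{-L})+o(1)$. For $t\le L$, we use Step (iii) and
\[
\int_{-\infty}^Le^t\big(1-e^{-\Lambda e^{-t}}\big)dt=\Lambda\int_{\Lambda e^{-L}}^\infty\frac{1-e^{-s}}{s^2}\,ds\ge\Lambda(L-\log\Lambda+1-\gamma).
\]
We have $\E\Lambda(N_d)=\psi$ and $\E[\Lambda\log\Lambda](N_d)=\psi(\log\psi+D(P_G\|P_{N_d}))$. Adding \eqref{dB} and letting $L\to\infty$, we obtain
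\[
\liminf_n\sqrt n\big(\E\Phi_*(U_n)-\Pjs\big)\ge\psi(J-\log\psi-\gamma).
\]
Taking the supremum over strategies proves $\limsup\theta_n\le\gamma$.

\subsection{Converse part}
We treat \eqref{meta} and \eqref{newb} together. In the first case, put $\eta=0$, $\Theta=\sE$, and $\bar\Theta=1$. In the second, put $\bar\Theta=1+\gamma-\eta$. We show that
\begin{equation}
\limsup_n\sqrt n\big(\E\Phi_*(U_n)-\Pjs\big)\le\psi\big(A(U)+1-\bar\Theta+\eta\big).
\label{goal}
\end{equation}
The first case gives $\liminf\theta_n\ge0$. The second gives $\liminf\theta_n\ge\gamma-2\eta$, which proves (b) and (c). We take optimal codes along a subsequence attaining the upper limit.

\noindent{\it Step (i):} We choose $z_0$. Since $f$ is bounded and centered under $Q$, there is $c_0>0$ for which $\E_Qe^{2c_0\|G_n\|^2}$ is bounded. For a bounded continuous function $\chi$ and $\epsilon>0$, put
\[
\phi(g):=\log\big(e^{\chi(g)}+\epsilon e^{c_0\|g\|^2}\big),\qquad z_0:=e^{\phi(G_n)}/\sqrt n .
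\]
Then $\E_Qe^{\phi(G_n)}\to\E e^{\phi(N_d)}$, and
\begin{equation}
\sqrt n\big(\E\Phi_*(U_n)-\Pjs\big)\le(1+\eta)\E_Qe^{\phi(G_n)}+\E F_n(M),
\label{red}
\end{equation}
where $F_n(m):=\sqrt n\big(\Pr\{\tau_m>\phi(G_n)+\Theta\mid M=m\}-1+\Phi_*(u_m)\big)$.

\noindent{\it Step (ii):} We give a rough bound that is uniform in the codeword. Write $u=u_m$, and let $\Delta$, $\bar f$, $V$, and $e_u$ be evaluated at the type $\hat P$ of $x_m$. We claim that, for some $c_1,c_2>0$ and all large $n$,
\begin{equation}
\Pr\{\tau_m>\phi(G_n)+\Theta\mid M=m\}\le1-\Phi\Big(\frac u{\sqrt{V_u}}+c_1\big(\sqrt n\,\Delta+\|\bar f\|+|u|e_u\big)\Big)+\frac{c_2(1+u^2)}{\sqrt n}.
\label{rough}
\end{equation}
This is trivial for $|u|>n^{1/4}$. Otherwise, let $\vartheta\in\R^d$ have length $c_3(1+|u|)$ and point in the direction of $\bar f$, where $c_3$ is a large constant. We have $\phi(g)\ge\vartheta\cdot g-O(1+u^2)$, and $\Theta$ is bounded below. So the event implies
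\[
\sum_j\log r_{x_{m,j}}(Y_j)-\vartheta\cdot G_n>nC+\sqrt n\,u-O(1+u^2).
\]
The left-hand side is a sum of independent variables with bounded third moments. Its mean is $nC-n\Delta-\sqrt n\|\vartheta\|\|\bar f\|+O(1)$, and its variance is $nV+O(\sqrt n(1+|u|))$.

If $\hat P(\cX_0)<\frac12$, then $\Delta$ is bounded away from zero, and Chebyshev's inequality bounds the probability by $O(1/n)$. Otherwise $V$ is bounded away from zero, and the Berry--Esseen theorem bounds it by
\[
1-\Phi\Big(\frac{u+\sqrt n\,\Delta+c_3(1+|u|)\|\bar f\|}{\sqrt V}\Big)+O\Big(\frac{1+u^2}{\sqrt n}\Big).
\]
By \eqref{hof}, $V$ lies within $O(\Delta+\|\bar f\|)$ of $[V_-,V_+]$. Hence
\[
u/\sqrt V\ge u/\sqrt{V_u}+c_4|u|e_u-c_5|u|(\Delta+\|\bar f\|),
\]
with $c_4,c_5>0$ depending only on the channel. The last term is absorbed when $c_3$ and $n$ are large. This proves \eqref{rough}. In particular, $F_n(m)\le c_2(1+u_m^2)$.

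\noindent{\it Step (iii):} We pass to the limit. Let $P_n$ be a point of $\Pi_{U_n}$ nearest to the type $\hat P$ of $x_M$, and put $h_n:=\sqrt n(\hat P-P_n)$. We add a point at infinity to the range of $h_n$. Along a further subsequence, chosen independently of $\phi$, we can couple the messages so that $(U_n,P_n,h_n)\to(U,P,h)$ almost surely. Almost surely, $V_{U_n}=V_U$ eventually.

Fix a sample point and a subsequence along which $F_n$ is bounded below. By \eqref{rough}, $n\Delta$ and $\sqrt n\|\bar f\|$ are bounded. If $V_-<V_+$, then $U\ne0$, so $\sqrt n\,e_{U_n}$ is bounded too. By \eqref{hof}, $h$ is finite, and it belongs to $\mathcal H_U$. We apply \eqref{oneB} with $\min\{\phi,L\}$ in place of $\chi$, and let $L\to\infty$. This gives
\[
\limsup_nF_n\le\varphi_*(U)\big(a(U,P,h)-\bar\Theta-\E[\phi(G(U,P,h))\mid U,P,h]\big),
\]
where the right-hand side is read as $-\infty$ unless $h\in\mathcal H_U$.

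Since $F_n\le c_2(1+U_n^2)$ and $\E U_n^2\to\E U^2$, Fatou's lemma bounds $\limsup\E F_n$ by the mean of the right-hand side. If that mean is $-\infty$, then \eqref{goal} holds. Otherwise, \eqref{gain} and the quadratic growth of $\phi$ show that $(P,h)$ is a strategy under the measure weighted by $\varphi_*(U)/\psi$.

\noindent{\it Step (iv):} We optimize $\phi$. Using $\phi\ge\chi$ and letting $\epsilon\to0$, we find from \eqref{red} that the left-hand side of \eqref{goal} is at most
\[
(1+\eta)\E e^{\chi(N_d)}+\psi\big(\E a-\bar\Theta-\E\chi(G)\big).
\]
The Donsker--Varadhan formula states that $D(P_G\|P_{N_d})$ is the supremum of $\E\chi(G)-\log\E e^{\chi(N_d)}$ over bounded continuous $\chi$. Optimizing first an additive constant in $\chi$, and then $\chi$ itself, gives the bound
\[
\psi\big(J(P,h)-\log\psi+1-\bar\Theta+\log(1+\eta)\big).
\]
This proves \eqref{goal} and completes the proof of Theorem \ref{T2}.

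\section{Discussion}\label{S6}
The constant order of joint source-channel coding has two parts. The first, $B_\varepsilon$, comes from the skewness of the source and the channel and from a Gaussian optimization over the types of the codewords. The second, $\theta_n$, measures the overlap of the likely output sets of different codewords. For random coding, it is the mean $\gamma$ of the Gumbel distribution. Lemma \ref{new} shows that no code avoids this loss on a fine channel.

We expect that $\theta_n\to\gamma$ for every DMC satisfying (A1) and (A2), but we have not proved it. For a fixed DMC, the increments $\zeta_x$ cannot be made arbitrarily small, so one would need a version of Lemma \ref{clt} without the Gaussian approximation. Theorem \ref{T1}(b) is our best result in this direction. We have also not treated channels with zero transition probabilities or lattice channels such as the binary symmetric channel.

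\appendices
\section{Proof of Proposition \ref{llt}}\label{ApA}
We follow \cite[Ch.~10]{Bre} and \cite[Ch.~XVI]{Fel}. Put $S'_n:=n^{-1/2}\sum_j\xi'_{nj}$ and $\chi_n(t,\vartheta):=\E e^{itS_n+i\vartheta\cdot S_n'}$, with $\vartheta$ fixed. Taylor expansion gives $|\chi_n|=O(e^{-cnt^2})$ for $|t|\le t_0$, when $t_0$ is small. For $t_0\le|t|\le t_1$, the hypothesis and the inequality of arithmetic and geometric means show that $\chi_n$ is exponentially small. Lyapunov's theorem gives $\chi_n(s/\sqrt n,\vartheta)\to\E e^{is(\xi-u)+i\vartheta\cdot\xi'}$.

Take a continuous function $k(t)\asymp1/(1+t^2)$ with compactly supported Fourier transform, for example a Fej\'er kernel convolved with $e^{-|t|}$. Fourier inversion and dominated convergence give, for every real $s$,
\[
\sqrt n\,\E[k(S_n)e^{isS_n+i\vartheta\cdot S'_n}]\to\varphi_v(u)\,\E[e^{i\vartheta\cdot\xi'}\mid\xi=u]\int k(t)e^{ist}dt .
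\]
By L\'evy's continuity theorem, the finite measures $\sqrt n\,k(t)\Pr\{S_n\in dt,S'_n\in dg\}$ converge weakly. Integrating $F/k$ proves (a).

For (b), apply Esseen's smoothing inequality to $n^{-1/2}\sum_j\xi_{nj}$ with cutoff $t_1\sqrt n$. The frequencies below $t_0\sqrt n$ contribute $O(1/n)$ by third order Taylor expansion, and the other frequencies contribute an exponentially small amount. The smoothing error is $O(1/(t_1\sqrt n))$, and $t_1$ is arbitrary.

\section{Proof of Theorem \ref{T1}}\label{ApB}
Let $kH=nC+\sqrt nR+\frac12\log n+c_n$ with $c_n$ bounded. Then $U_n=R+(c_n+\ell_k-kH)/\sqrt n$, and $kV_s/n=w+V_sR/(H\sqrt n)+O(n^{-1}\log n)$. By \eqref{perron}, $U_n$ converges to $U=R+\sqrt wN$ in law, together with its second moment. Also, $\psi=\Psi'(R)$. Define
\[
\tilde\chi_n(t):=e^{itR-wt^2/2}\Big[1+\frac1{\sqrt n}\Big((c_n+b)it+\frac{V_sR}{2H}(it)^2+\frac{CT_s}{6H}(it)^3\Big)\Big].
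\]
For a small $t_0>0$ and $|t|\le t_0\sqrt n$, \eqref{perron} gives
\[
|\E e^{itU_n}-\tilde\chi_n(t)|\le o(n^{-1/2})\,|t|(1+|t|^5)e^{-wt^2/4}+O(|t|\varrho^k).
\]
The function $\Phi_*$ is the distribution function of a density of bounded variation, whose Fourier transform is therefore $O(1/(1+|t|))$. By the inversion formula,
\begin{equation}
\E\Phi_*(U_n)=\Psi(R)+\frac1{\sqrt n}\Big((c_n+b)\Psi'(R)+\frac{V_sR}{2H}\Psi''(R)+\frac{CT_s}{6H}\Psi'''(R)\Big)+o(n^{-1/2}),
\label{edge}
\end{equation}
provided that $\int|\E e^{itU_n}-\tilde\chi_n(t)|/(|t|(1+|t|))\,dt=o(n^{-1/2})$.

The range $|t|\le t_0\sqrt n$ has just been covered. The rest contributes at most
\[
n^{-1/2}\int_{|s|>t_0}s^{-2}|\E e^{is\ell_k}|\,ds+o(n^{-1/2}).
\]
If $\ell'_k$ is an independent copy of $\ell_k$, then $|\ell_k-\ell'_k|\to\infty$ in probability, since $V_s>0$. Hence $\int_{-S}^S|\E e^{is\ell_k}|^2ds=\E\int_{-S}^Se^{is(\ell_k-\ell_k')}ds\to0$ for every $S$. So the displayed integral tends to zero, and \eqref{edge} holds.

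Theorem \ref{T2}, \eqref{edge}, and \eqref{defB} show that the optimal error probability is
\[
\varepsilon+\frac{\Psi'(R)}{\sqrt n}\big(c_n-B_\varepsilon+\theta_n+o(1)\big),
\]
with $\theta_n$ as in Theorem \ref{T2}. It is non-decreasing in $k$, because the encoder can simulate additional source symbols, and randomization does not help. For any $\eta'>0$ and large $n$, the error is thus below $\varepsilon$ when $c_n\le B_\varepsilon-\gamma-\eta'$, and above $\varepsilon$ when $c_n\ge B_\varepsilon+\eta'$. In case (b), it is above $\varepsilon$ already when $c_n\ge B_\varepsilon-\gamma+\eta+\eta'$. Since $\eta'$ is arbitrary, \eqref{main} holds with numbers $\theta_n$ satisfying (a)--(c).

\begin{thebibliography}{99}
\bibitem{YH} R. Yaguchi and M. Hayashi, ``Second order analysis for joint source-channel coding with Markovian source,'' arXiv:1701.03290.
\bibitem{BHLSS} Z. Baghali Khanian, M. Hayashi, D. Leung, F. Salek, and G. Smith, ``Joint source-channel coding over classical-quantum channels: Second-order asymptotics and logarithmic terms,'' arXiv:2612.47863.
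\bibitem{Mou} P. Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017; arXiv:1311.0181.
\bibitem{Str} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962.
\bibitem{Hay} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Pol} Y. Polyanskiy, \emph{Channel Coding: Non-Asymptotic Fundamental Limits}, Ph.D. thesis, Princeton University, 2010.
\bibitem{TT} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' arXiv:1212.3689.
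\bibitem{Zla} N. Zlatanov, ``Random spherical codes at high SNR: Error transitions, fixed-error data rates, and converse gaps,'' arXiv:2607.14768.
\bibitem{Gau} ``Narrowing the fourth-order gap for the Gaussian channel under a maximal-power constraint,'' arXiv:2612.29212.
\bibitem{WIK} D. Wang, A. Ingber, and Y. Kochman, ``The dispersion of joint source-channel coding,'' arXiv:1109.6310.
\bibitem{KV} V. Kostina and S. Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' arXiv:1209.1317.
\bibitem{Hof} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol. 49, 1952.
\bibitem{Sid} Z. \v{S}id\'ak, ``Rectangular confidence regions for the means of multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.}, vol. 62, 1967.
\bibitem{Mul} A. Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087.
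\bibitem{SW} S. J. Szarek and E. Werner, ``A nonsymmetric correlation inequality for Gaussian measure,'' \emph{J. Multivariate Anal.}, vol. 68, 1999.
\bibitem{Pre} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, 1973.
\bibitem{BF} S. Barman and O. Fawzi, ``Algorithmic aspects of optimal channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{Lig} T. M. Liggett, ``Random invariant measures for Markov chains, and independent particle systems,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 45, 1978.
\bibitem{RA} A. Ruzmaikina and M. Aizenman, ``Characterization of invariant measures at the leading edge for competing particle systems,'' \emph{Ann. Probab.}, vol. 33, 2005.
\bibitem{Bre} L. Breiman, \emph{Probability}. Addison-Wesley, 1968.
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed. Wiley, 1971.
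\end{thebibliography}
\end{document}
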